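\documentclass[12pt]{extarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\VP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ent}{\mathsf{h}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{\bf The Blaschke--Santal\'o Deficit of Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ellipsoids have the largest volume product among convex bodies. We determine how close an $n$-dimensional polytope with $N$ vertices can come to this maximum. The logarithmic deficit is found up to absolute constants, for all $n$ and $N$. In dimension three it is asymptotic to $4\pi/(3\sqrt3\,N)$. The proofs combine optimal transport with barycentric coordinates on the facets of an extremal polytope.
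\end{abstract}

{\small \noindent {\bf Keywords}: volume product, Santal\'o point, polytopal approximation, optimal transport\\
{\bf MSC}: 52A40, 52A27, 52A23, 52B11}

\section{Introduction}

This paper is about the largest volume product of a polytope with a given number of vertices. We first fix some notation. Let $n\ge2$, let $B\subset\R^n$ be the unit ball, and let $\kappa_n=|B|$ be its volume. The polar of a convex body $K$ with $0\in{\rm int}(K)$ is $K^\circ=\{y:\langle x,y\rangle\le1\text{ for all }x\in K\}$. The \emph{volume product} of a convex body is the affine invariant
\[ \VP(K)\,=\,\min_{z\in{\rm int}(K)}|K|\,|(K-z)^\circ| . \]
The minimizer is unique and is called the Santal\'o point. The Blaschke--Santal\'o inequality says that $\VP(K)\le\kappa_n^2$, with equality only for ellipsoids \cite[Section 10.5]{schneider}. For $N\ge n+1$, let $M(n,N)$ be the maximum of $\VP$ over $n$-dimensional polytopes with at most $N$ vertices. Our object of study is the \emph{deficit}
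\[ \delta(n,N)\,=\,\log\frac{\kappa_n^2}{M(n,N)}\,>\,0. \]

\begin{example}[$n=2,3$]\label{ex:intro}
Meyer and Reisner \cite{MR} proved that regular polygons are optimal in the plane. Hence $M(2,N)=N^2\sin^2(\pi/N)$ and $\delta(2,N)\sim\pi^2/(3N^2)$. In $\R^3$, the regular tetrahedron, octahedron and icosahedron give the following values:
\begin{center}
\begin{tabular}{c|ccc}
$N$ & $4$ & $6$ & $12$\\ \hline
$\VP$ & $64/9$ & $32/3$ & $80(5-2\sqrt5)/3$\\
$N\log(\kappa_3^2/\VP)$ & $3.61$ & $2.99$ & $2.64$
\end{tabular}
\end{center}
We will see that $N\delta(3,N)$ converges to $2.418\ldots$
\end{example}

The problem of finding $M(n,N)$ in higher dimensions was taken up by Alexander, Fradelizi and Zvavitch \cite{AFZ}. They proved that maximizers exist and are simplicial, and they solved the case $N=n+2$. Hoehner and Kur \cite{HK} studied the asymptotic behavior. Using random polytopes, they showed that
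\[ M(n,N)\,\ge\,\big(1-(\tfrac32\log n+O(1))N^{-2/(n-1)}\big)\,\kappa_n^2\qquad\text{for }N\ge C^nn^{n/2}. \]
To our knowledge, no matching upper bound was known in any dimension $n\ge3$. The stability estimates in \cite{BB,Bor} apply to all convex bodies, but they do not give this power of $N$.

We determine the order of the deficit in the whole range of parameters. Throughout, set
\[ k\,=\,\log(eN/n),\qquad q\,=\,\min\{n,k\}. \]
The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide absolute constants. Our main result, Theorem \ref{thm:main}, states that
\begin{equation}\label{eq:main}
\delta(n,N)\,\asymp\,\Delta(n,N)\,:=\,\frac{\log(1+q)}{(eN/n)^{2/(n-1)}-1}\qquad\text{for all }n\ge2,\ N\ge n+1 .
\end{equation}
For fixed $n$ and $N\to\infty$ we also obtain leading constants (Theorem \ref{thm:fixed}). All limit points of $N^{2/(n-1)}\delta(n,N)$ equal $\log n+O(\log\log n)$ for large $n$, and in dimension three
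\begin{equation}\label{eq:three}
M(3,N)\,=\,\frac{16\pi^2}{9}\Big(1-\frac{4\pi}{3\sqrt3\,N}+o\Big(\frac1N\Big)\Big).
\end{equation}
The same statements hold for polytopes with at most $N$ facets (Proposition \ref{prop:position}). No symmetry is assumed. We do not identify the extremal polytopes themselves.

\begin{example}[$n\to\infty$]
By \eqref{eq:main}, the ratio $(M(n,N)/\kappa_n^2)^{1/n}$ tends to $1$ if and only if $N/n\to\infty$. For $N=n^2$ the deficit has order $n\log\log n/\log n$, and for $N=2^n$ it has order $\log n$. The least $N$ with $M(n,N)\ge\kappa_n^2/2$ satisfies $N^{2/n}\asymp\log n$.
\end{example}

The paper is organized as follows. Section \ref{sec:2} constructs polytopes with small deficit. In Section \ref{sec:3} we transport a measure attached to an extremal polytope to one attached to its polar. A small deficit forces two things: the transport map sends a typical point almost into its normal cone, and the derivative of the map is nearly the identity in most directions. Section \ref{sec:4} shows that these two properties conflict on large facets, which settles the case of fixed dimension. Section \ref{sec:5} describes the shape of a typical facet in high dimension, and Section \ref{sec:6} proves \eqref{eq:main}. Section \ref{sec:7} lists some remaining questions.

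Our results sit between two classical subjects. For the volume of a polytope inscribed in $B$, the analog of \eqref{eq:main} is due to B\'ar\'any and F\"uredi \cite{BF}, Carl and Pajor \cite{CP} and Gluskin \cite{Glu}, and the analog of \eqref{eq:three} to Fejes T\'oth and Gruber \cite{Gru1,Gru2}. These theorems give no upper bound for $M(n,N)$. An extremal polytope need not be inscribed in an ellipsoid, and in high dimension almost all of the volume that it loses is regained by its polar. A different kind of upper bound, for symmetric polytopes and in terms of the number of flags, was recently found by Winter \cite{Win}. We refer to \cite{FMZ} for a survey of the volume product.

\section{Polytopes with small deficit}\label{sec:2}

This section proves the upper bounds for $\delta(n,N)$. Let $\sigma$ be the uniform probability measure on the unit sphere, let $h_K$ be the support function of $K$, and put $\bar h_K=\int h_K\,d\sigma$. Since $|(K-z)^\circ|=\kappa_n\int(h_K(u)-\langle z,u\rangle)^{-n}d\sigma(u)$, Jensen's inequality gives
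\begin{equation}\label{eq:jensen}
\VP(K)\,\ge\,\kappa_n\,|K|\,\bar h_K^{-n}.
\end{equation}
Let $\vartheta=400\,n\log n$. By a theorem of B\"or\"oczky and Wintsche \cite{BW}, for each $\theta\in(0,\pi/2)$ the sphere can be covered by caps of angular radius $\theta$ whose measures sum to at most $\vartheta$. For $n\le3$, a maximal $\theta$-separated set of centers will do.

\begin{proposition}\label{prop:cover}
For $N>2n\vartheta$ we have
\[ \delta(n,N)\,\le\,\frac{n}{n-1}\cdot\frac{1+\log\vartheta}{(N/(2n\vartheta))^{2/(n-1)}-1}. \]
\end{proposition}

\begin{proof}
A cap of radius $\phi\le\pi/2$ has measure
\[ \sigma_\phi\,=\,\frac{(n-1)\kappa_{n-1}}{n\kappa_n}\int_0^{\sin\phi}\frac{s^{n-2}}{\sqrt{1-s^2}}\,ds. \]
Thus $\sigma_\phi/\sin^{n-1}\phi$ is increasing, and it is at least $\kappa_{n-1}/(n\kappa_n)\ge1/(2n)$. Define $\theta$ by $\sin^{n-1}\theta=2n\vartheta/N$. The covering above has at most $N$ caps. The convex hull $P$ of their centers contains $(\cos\theta)B$. Write $h_P^2=1-e^{-2t}\sin^2\theta$, where $t\ge0$ is a function on the sphere. A union bound gives $\sigma(t\ge a)\le\vartheta e^{-(n-1)a}$, so $\int t\,d\sigma\le(1+\log\vartheta)/(n-1)$. Moreover, $h_P\le(1+t\tan^2\theta)\cos\theta$. By \eqref{eq:jensen},
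\[ \delta(n,N)\,\le\,n\log\frac{\bar h_P}{\cos\theta}\,\le\,n\tan^2\theta\int t\,d\sigma.\qedhere \]
\end{proof}

When $N$ is small we take free sums of these polytopes.

\begin{proposition}\label{prop:upper}
For all $n$ and $N$ we have $\delta(n,N)\lesssim\Delta(n,N)$.
\end{proposition}

\begin{proof}
We have $\log(N/(2n\vartheta))=k-O(\log n)$. Fix $k_0\ge2$ such that this number is at least $k/2$ whenever $k\ge\max\{k_0,n/3\}$. In that range, Proposition \ref{prop:cover} gives $\delta\lesssim e^{-2k/(n-1)}\log n\lesssim\Delta$. If $k\le k_0+1$, then $\Delta\gtrsim n$. In that range we use a simplex, whose volume product $(n+1)^{n+1}/n!^2$ is at least $e^{-O(n)}\kappa_n^2$.

Now let $k_0+1<k<n/3$. Write $n=n_1+\dots+n_s$ with $k/2\le n_i\le2k$, and put $N_i=\lfloor Nn_i/n\rfloor$. The first case gives $\delta(n_i,N_i)\lesssim\log k$. Choose maximizers $P_i\subset\R^{n_i}$ with Santal\'o point $0$, and let $P$ be the convex hull of their union in $\bigoplus\R^{n_i}$. It has at most $N$ vertices. Recall that $0$ is the Santal\'o point of a body if and only if it is the centroid of the polar. Since $P^\circ=\prod P_i^\circ$, we get $n!\,\VP(P)=\prod n_i!\,\VP(P_i)$. Stirling's formula gives $n!\,\kappa_n^2\asymp(2\pi)^n/\sqrt n$. Hence $\delta(n,N)\lesssim s\log k\lesssim(n/k)\log k\lesssim\Delta(n,N)$.
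\end{proof}

\begin{proposition}\label{prop:upper3}
We have $\limsup_{N\to\infty}N\delta(3,N)\le4\pi/(3\sqrt3)$.
\end{proposition}

\begin{proof}
By \cite{Gru1}, there are polytopes $P\subset B$ with at most $N$ vertices and $|P|/\kappa_3=1-(\sqrt3\pi+o(1))/N$. By \cite{Gru2}, each polytope with at most $N$ facets that contains $B$ has volume at least $\kappa_3(1+(5\sqrt3\pi/9-o(1))/N)$. This applies to $P^\circ$. Since $h_P\le1$ and $h_P\to1$ uniformly, we have $|P^\circ|/\kappa_3-1=(3+o(1))(1-\bar h_P)$. Therefore $\bar h_P^{-3}\ge1+(5\sqrt3\pi/9-o(1))/N$, and \eqref{eq:jensen} finishes the proof.
\end{proof}

\section{Transport to the polar}\label{sec:3}

We turn to lower bounds for the deficit. The first step is to put an extremal polytope in a good position. A body is \emph{centered} if its centroid is $0$. We write $\Cov(K)$ for the covariance matrix of the uniform measure on $K$. Klartag \cite[Section 3]{Kla} proved the following: if a centered body $K$ is a local maximizer of $|K||K^\circ|$ among its centered projective images, then $(n+2)^2\Cov(K^\circ)\preceq\Cov(K)^{-1}$.

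\begin{proposition}\label{prop:position}
The number $M(n,N)$ is also the maximum of $\VP$ over polytopes with at most $N$ facets. There is a simplicial polytope $P$ with at most $N$ vertices such that $P$ and $Q=P^\circ$ are centered, $|P||Q|=M(n,N)$, and
\[ \Cov(P)\,=\,\frac{I}{n+2},\qquad \Cov(Q)\,\preceq\,\frac{I}{n+2}. \]
\end{proposition}

\begin{proof}
For centered $K$ we have $\VP(K)\le|K||K^\circ|=\VP(K^\circ)$. Polarity exchanges vertices and facets, so the two maxima agree. It also follows that $|K||K^\circ|\le M(n,N)$ for every centered $K$ with at most $N$ vertices. Let $P$ be a centered maximizer of $\VP$ with at most $N$ vertices. It is simplicial by \cite[Theorem 3.4]{AFZ}. We get $|P||P^\circ|=M(n,N)=\VP(P)$, so $P^\circ$ is centered. Projective maps preserve the number of vertices, so Klartag's result applies. A linear change of coordinates finishes the proof.
\end{proof}

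For the rest of the paper, $P$ and $Q$ are as in Proposition \ref{prop:position} and $\delta=\delta(n,N)$. Let $X$ and $Y$ be random vectors with densities proportional to $e^{-\|\cdot\|_P^2/2}$ and $e^{-\|\cdot\|_Q^2/2}$, where $\|\cdot\|_K$ is the gauge of $K$. Write
\[ X\,=\,rx,\qquad r=\|X\|_P,\qquad x\,=\,\lambda_1v_1+\dots+\lambda_nv_n. \]
Here $v_1,\dots,v_n$ are the vertices, in a fixed order, of the facet $F$ that contains $x$. The variables $r$, $F$ and $\lambda$ are independent. The law of $r^2$ is $\chi^2_n$, and so is that of $\|Y\|_Q^2$. The point $x$ follows the cone measure of $P$, that is, it is the radial projection of a uniform point of $P$. The vector $\lambda$ is uniform on the standard simplex, so
\begin{equation}\label{eq:dirichlet}
\E\lambda_j=\frac1n,\qquad\E\lambda_i\lambda_j=\frac{1+\one_{i=j}}{n(n+1)},\qquad\Cov(\lambda)\preceq\frac{I}{n^2}.
\end{equation}
Polar integration shows that $X$ and $Y$ have mean zero, that $\E|X|^2=n\ge\E|Y|^2$, and that their differential entropies are
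\begin{equation}\label{eq:entropy}
\ent(X)=\frac n2\log(2\pi e)+\log\frac{|P|}{\kappa_n},\qquad\ent(Y)=\frac n2\log(2\pi e)+\log\frac{|Q|}{\kappa_n}.
\end{equation}
A random vector with second moment at most $n$ has entropy at most $\frac n2\log(2\pi e)$. Thus $|P|,|Q|\le\kappa_n$, and
\begin{equation}\label{eq:volume}
e^{-\delta}\kappa_n\,\le\,|P|\,\le\,\kappa_n.
\end{equation}

We couple the two vectors by the Brenier map \cite{Bre}: $Y=\nabla\psi(X)$ with $\psi:\R^n\to\R$ convex. This coupling maximizes $\E\langle X,Y\rangle$. Let $A=\nabla^2\psi(X)$ be the Hessian in the sense of Alexandrov. Define
\[ s_j\,=\,\|Y\|_Q-\langle v_j,Y\rangle\,\ge\,0,\qquad f(a)\,=\,\log\frac{1+a}{2\sqrt a}\,\ge\,0 . \]
The second bound below is obtained as in stability proofs for the Brunn--Minkowski inequality \cite{FMP}.

\begin{proposition}\label{prop:transport}
We have $\E\big[r\sum_j\lambda_js_j\big]\le\delta$ and $\E\tr f(A)\le\delta/2$.
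\end{proposition}

\begin{proof}
Fathi's symmetrized Talagrand inequality \cite[Theorem 1.1]{Fat} can be written as follows: if $X$ has mean zero, then the optimal coupling satisfies $\E\langle X,Y\rangle\ge\ent(X)+\ent(Y)-n\log2\pi$. By \eqref{eq:entropy}, the right side is $n-\delta$. By Cauchy--Schwarz,
\[ \E\Big[r\sum_j\lambda_js_j\Big]\,=\,\E\big[r\|Y\|_Q\big]-\E\langle X,Y\rangle\,\le\,n-(n-\delta). \]
The midpoint $(X+Y)/2$ has a density, and the change of variables formula holds almost everywhere for both $\nabla\psi$ and $({\rm id}+\nabla\psi)/2$, see \cite{McC}. Hence $A$ is almost surely positive definite, and
\[ \E\log\det A=\ent(Y)-\ent(X),\qquad\E\log\det\frac{I+A}2=\ent\Big(\frac{X+Y}2\Big)-\ent(X). \]
The midpoint has second moment at most $n$. We conclude that $\E\tr f(A)\le\frac n2\log(2\pi e)-\frac12(\ent(X)+\ent(Y))=\delta/2$.
\end{proof}

We will mostly use the second bound in the following form.

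\begin{lemma}\label{lem:logdet}
Every random positive semidefinite matrix $\Theta$ satisfies
\[ \E\log\det(I+\Theta/4)\,\le\,\E\tr(A\Theta)+\delta. \]
\end{lemma}

\begin{proof}
The function $\bar f(a)=f(\min\{a,1\})$ is convex, and $\bar f\le f$. Work in an orthonormal eigenbasis of $\Theta$, with eigenvalues $\theta_i$. By Jensen's inequality, $\tr f(A)\ge\sum_i\bar f(A_{ii})$. For $a=\min\{A_{ii},1\}$ we have
\[ A_{ii}\theta_i+2\bar f(A_{ii})\,\ge\,\log\frac{(1+a\theta_i)(1+a)^2}{4a}\,\ge\,\log(1+\theta_i/4). \]
Sum over $i$ and apply Proposition \ref{prop:transport}.
\end{proof}

\section{Barycentric cells}\label{sec:4}

To use Lemma \ref{lem:logdet} we need a large matrix $\Theta$ for which $\E\tr(A\Theta)$ is small. We find one by cutting each facet into $n$ cells, according to the index $*$ of the largest coordinate of $\lambda$. Write $z^{\otimes2}=zz^T$ and $a_+=\max\{a,0\}$, and put
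\[ g_{ij}\,=\,\tfrac12(\lambda_i+\lambda_j-\lambda_*)_+^2,\qquad\Theta_1\,=\,r^2\sum_{i<j}g_{ij}\,(v_j-v_i)^{\otimes2}. \]
Let $H_n=1+\frac12+\dots+\frac1n$.

\begin{proposition}\label{prop:cells}
We have $\E\tr(A\Theta_1)\le\delta$. Moreover, for $i\ne j$,
\[ \E g_{ij}\,=\,\bar g_n\,:=\,\frac1{n(n-1)}\Big(\frac{H_n}n-\frac2{n+1}\Big). \]
\end{proposition}

\begin{proof}
Since $s_*\ge0$, we have
\begin{equation}\label{eq:pairs}
r\sum_j\lambda_js_j\,\ge\,r\langle v_*-x,Y\rangle\,=\,\sum_{i<j}\big(\lambda_i\one_{*=j}-\lambda_j\one_{*=i}\big)\,r\langle v_j-v_i,Y\rangle .
\end{equation}
Fix $i<j$, and condition on $r$, $F$ and all $\lambda_l$ with $l\ne i,j$. Then $\lambda_i+\lambda_j=a$ is fixed and $t=\lambda_j$ is uniform on $[0,a]$. As a function of $t$, the weight $g=g_{ij}$ is Lipschitz and vanishes at both endpoints, and $-g'=\lambda_i\one_{*=j}-\lambda_j\one_{*=i}$. The function $\varphi(t)=\psi(X)$ is convex, with $\varphi'=r\langle v_j-v_i,Y\rangle$. The $(i,j)$ term of \eqref{eq:pairs} is therefore $-g'\varphi'$. The singular part of the measure $d\varphi'$ is nonnegative, so
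\[ -\int_0^ag'\varphi'\,dt\,=\,\int_0^ag\,d\varphi'\,\ge\,\int_0^ag\,r^2\langle v_j-v_i,A(v_j-v_i)\rangle\,dt . \]
Summing over pairs and using Proposition \ref{prop:transport} proves the first claim.

For the second, repeat the computation with $r=1$, with $v_j$ the standard basis and with $\psi=|\cdot|^2/2$. The integration by parts is now exact and gives $\E(\lambda_*-|\lambda|^2)=n(n-1)\E g_{ij}$. Let $\lambda_{(1)}\ge\dots\ge\lambda_{(n)}$ be the ordered coordinates. A linear change of variables shows that
\begin{equation}\label{eq:spacings}
\lambda_{(j)}\,=\,\sum_{l=j}^n\frac{\mu_l}l,\qquad\text{with $\mu$ uniform on the standard simplex}.
\end{equation}
Thus $\E\lambda_*=H_n/n$, while $\E|\lambda|^2=2/(n+1)$ by \eqref{eq:dirichlet}.
\end{proof}

This is all we need in fixed dimension.

\begin{theorem}\label{thm:fixed}
We have $\lim_{N\to\infty}N\delta(3,N)=4\pi/(3\sqrt3)$. For every $n\ge2$,
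\[ H_n-\frac{2n}{n+1}\,\le\,\liminf_{N\to\infty}N^{\frac2{n-1}}\delta(n,N)\,\le\,\limsup_{N\to\infty}N^{\frac2{n-1}}\delta(n,N)\,\le\,\log n+\log\log n+O(1). \]
\end{theorem}

\begin{proof}
The upper bounds follow from Propositions \ref{prop:upper3} and \ref{prop:cover}. For the lower bounds, fix $n$ and let $N\to\infty$, so that $\delta\to0$. In this proof, constants may depend on $n$. Put $L_F=\sum_{i<j}|v_i-v_j|^2$, and let $\mathcal G$ be the event $L_F\le\sqrt\delta$.

First, $\Prob(\mathcal G)\to1$. Indeed, by looking at a longest edge, we see that $\Prob(\tr\Theta_1\ge cL_F\mid F)\ge c$ for some $c>0$. On the other hand, Lemma \ref{lem:logdet} gives $\E\log(1+\tr\Theta_1/4)\le2\delta$. Hence $1-\Prob(\mathcal G)=O(\sqrt\delta)$.

Next, fix $\varepsilon\in(0,1)$ and let $\mathcal B$ be the event that $A$ has an eigenvalue below $1-\varepsilon$. By Proposition \ref{prop:transport}, $\Prob(\mathcal B)=O_\varepsilon(\delta)$. By H\"older's inequality, $\E[r^2\one_{\mathcal B}]=O_\varepsilon(\delta^{3/4})$. On $\mathcal G$ we have $\tr\Theta_1\le r^2\sqrt\delta$. Proposition \ref{prop:cells} now gives $\delta\ge(1-\varepsilon)\E[\one_{\mathcal G}\tr\Theta_1]-O_\varepsilon(\delta^{5/4})$. Since $\varepsilon$ is arbitrary and $r,F,\lambda$ are independent,
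\begin{equation}\label{eq:local}
\delta\,\ge\,(1-o(1))\,n\,\bar g_n\,\E[L_F\one_{\mathcal G}].
\end{equation}

Centered bodies with covariance $I/(n+2)$ form a compact family. By \eqref{eq:volume}, every limit of the polytopes $P$ has volume $\kappa_n$. The ball is the unique minimizer of the second moment for given volume, so $P\to B$. Hence the cone measure has density $(1+o(1))/(n\kappa_n)$ with respect to surface area, uniformly on $\partial P$. The same is true for the law of $x/|x|$ on the sphere.

Let $n=3$. A triangle satisfies $L_F\ge4\sqrt3\,{\rm area}(F)$ by Weitzenb\"ock's inequality. If $p_F$ is the probability of the facet $F$, this reads $L_F\ge(16\sqrt3\pi-o(1))p_F$. There are fewer than $2N$ facets, so Cauchy--Schwarz gives $\E[L_F\one_{\mathcal G}]\ge(8\sqrt3\pi-o(1))/N$. Since $\bar g_3=1/54$, the first claim follows from \eqref{eq:local}.

For general $n$, let $d(x)$ be the distance from $x$ to the nearest vertex of $P$, and define $\varrho$ by $N\kappa_{n-1}\varrho^{n-1}=n\kappa_n$. The radial projection from $\partial P$ to the sphere is $(1+o(1))$-Lipschitz. A union bound gives $\Prob(d(x)\le t)\le(1+o(1))(t/\varrho)^{n-1}$, uniformly for $t\le\varrho$. Also $d(x)^2\le\sum_j\lambda_j|v_j-x|^2=\sum_{i<j}\lambda_i\lambda_j|v_i-v_j|^2$. By \eqref{eq:dirichlet},
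\[ \frac{\E[L_F\one_{\mathcal G}]}{n(n+1)}\,\ge\,\E[d(x)^2\one_{\mathcal G}]\,\ge\,\int_0^\varrho2t\big(1-o(1)-(t/\varrho)^{n-1}\big)dt\,=\,\Big(\frac{n-1}{n+1}-o(1)\Big)\varrho^2 . \]
Insert this in \eqref{eq:local} and use $n\kappa_n\ge\kappa_{n-1}$.
\end{proof}

\begin{example}[$n=2$]
Here $\bar g_2=1/24$, and H\"older's inequality gives $\E[L_F\one_{\mathcal G}]\ge(1-o(1))(2\pi/N)^2$. So \eqref{eq:local} yields $\delta\ge(1-o(1))\pi^2/(3N^2)$, in agreement with Example \ref{ex:intro}.
\end{example}

\section{Wide facets}\label{sec:5}

In high dimension the deficit can be large, and $A$ can then have small eigenvalues. It is no longer enough to know that edges are long. This section shows that a typical facet is long in sufficiently many directions. Here and in Section \ref{sec:6}, until Theorem \ref{thm:main}, we assume that $q\ge q_0$ for a large absolute constant $q_0$, and that $\delta\le n$. Put
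\[ m\,=\,\lceil n/k\rceil,\qquad\alpha\,=\,c_0\,e^{-2k/(n-1)},\qquad\omega\,=\,q^{-1/2}. \]
The absolute constant $c_0\in(0,1)$ is fixed by the next lemma and does not depend on $q_0$. Considering the cases $k\le n$ and $k>n$, one finds
\begin{equation}\label{eq:params}
n/q\,\le\,m\,\le\,2n/q,\qquad\Delta(n,N)\,\asymp\,\delta_0\,:=\,m\alpha\log q\,\le\,n.
\end{equation}
Let $D(z)$ be the least distance from $z$ to a linear subspace spanned by at most $m$ vertices of $P$. We begin with a counting argument of the kind used in \cite{BF}.

\begin{lemma}\label{lem:far}
If $c_0$ is small enough, then $\Prob(D(x)^2\le64\alpha)\le1/8$.
\end{lemma}

\begin{proof}
Let $z$ be a uniform point of $P$ with radial projection $x$. Then $D(z)\le D(x)$, and $\Prob(|z|>4)\le1/16$ because $\E|z|^2\le1$. The points of $4B$ within distance $t$ of an $m$-dimensional subspace have volume at most $4^m\kappa_m\kappa_{n-m}t^{n-m}$. We have $\kappa_m\kappa_{n-m}\le2^{n/2}\kappa_n$ and $\binom Nm\le e^{km}(n/m)^m\le e^{km+n}$. By \eqref{eq:volume}, there is an absolute constant $C$ with
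\[ \Prob(D(z)\le t)\,\le\,\tfrac1{16}+C^ne^{km}t^{n-m}. \]
Take $t=8\sqrt\alpha$. If $m=1$, the last term is $C^n(8\sqrt{c_0})^{n-1}$. If $m>1$, then $km\le2n$ and $n-m\ge n/2$. In both cases the term is at most $1/16$ for small $c_0$.
\end{proof}

Fix a facet $F$. A few distant vertices could dominate its covariance matrix. We damp them with weights, as in the reweighting of leverage scores in \cite{CLM}. For $w\in[\omega,1]^n$, let
\[ \bar v\,=\,\frac{\sum_jw_jv_j}{\sum_jw_j},\qquad\tau\,=\,\frac1n\sum_jw_j(v_j-\bar v)^{\otimes2}. \]
Choose $w\in[\omega,1]^n$ and $\beta\ge\alpha$ to minimize
\[ \Phi(w,\beta)\,=\,\log\det(I+\tau/\beta)+\frac m2\log\beta-\omega\sum_j\log w_j . \]
A minimizer exists since $\Phi\ge\frac m2\log\beta$. With this choice, which depends only on $F$, define
\[ G=(\beta I+\tau)^{-1/2},\qquad b_j=\frac{G(v_j-\bar v)}{\sqrt n},\qquad u_j=\sqrt{w_j}\,b_j,\qquad U=\sum_ju_j^{\otimes2}. \]
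Note that $\sum_jw_jb_j=0$, that $\|G\|\le\alpha^{-1/2}$, and that $U=\tau(\beta I+\tau)^{-1}\preceq I$.

\begin{definition}
The facet $F$ is \emph{wide} if $\beta>\alpha$.
\end{definition}

\begin{lemma}\label{lem:weights}
We have $\tr U\le m/2$, with equality if $F$ is wide. Moreover, $w_j|u_j|^2\le\omega$ for all $j$, and $\E\big[\sum_j\lambda_j^2/w_j\mid F\big]\le4/n$.
\end{lemma}

\begin{proof}
Since $\partial\tau/\partial w_j=\frac1n(v_j-\bar v)^{\otimes2}$, we have
\[ \frac{\partial\Phi}{\partial\log\beta}\,=\,\frac m2-\tr U,\qquad\frac{\partial\Phi}{\partial\log w_j}\,=\,|u_j|^2-\omega . \]
This gives the first claim. If $w_j>\omega$, then $|u_j|^2\le\omega$. Since $|u_j|\le1$ always, the second claim follows. If $w_j<1$, then $|u_j|^2\ge\omega$, and this happens for at most $m/(2\omega)\le n\omega$ indices. Hence $\sum_j1/w_j\le2n$, and \eqref{eq:dirichlet} gives the last claim.
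\end{proof}

The next proof uses determinantal sampling, a standard tool for selecting columns of a matrix \cite{DM}.

\begin{proposition}\label{prop:wide}
The random facet $F$ is wide with probability at least $1/2$.
\end{proposition}

\begin{proof}
Suppose that $\beta=\alpha$. Put $z_j=\sqrt{w_j/(n\alpha)}\,v_j$ and $V=\sum_jz_j^{\otimes2}$. The matrix $V-\tau/\alpha$ is positive semidefinite of rank at most one. By interlacing, $\tr V(I+V)^{-1}\le\tr U+1\le m/2+1$.

For $S\subset\{1,\dots,n\}$, let $E_S$ be the span and $\Gamma_S$ the Gram determinant of $(z_j)_{j\in S}$. By the Cauchy--Binet formula,
\[ \det(I+tV)=\sum_St^{|S|}\Gamma_S,\qquad\det(I+V+x^{\otimes2})=\sum_S\Gamma_S\big(1+\dist(x,E_S)^2\big). \]
Pick $S$ with probability proportional to $\Gamma_S$. By these identities, $|S|$ has mean $\tr V(I+V)^{-1}$, and $\dist(x,E_S)^2$ has mean $\langle x,(I+V)^{-1}x\rangle$. By Markov's inequality, $|S|\le m$ with probability at least $1/4$. Since $x=\sum_j\lambda_j\sqrt{n\alpha/w_j}\,z_j$, we obtain
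\[ D(x)^2\,\le\,4\langle x,(I+V)^{-1}x\rangle\,\le\,4n\alpha\sum_j\lambda_j^2/w_j . \]
By Lemma \ref{lem:weights}, $\E[D(x)^2\mid F]\le16\alpha$. So $\Prob(D(x)^2\le64\alpha\mid F)\ge3/4$ for each facet that is not wide. By Lemma \ref{lem:far}, these facets have total probability at most $1/6$.
\end{proof}

\section{The deficit in all dimensions}\label{sec:6}

We now show that each wide facet contributes at least a constant multiple of $\delta_0$ to the left side of Lemma \ref{lem:logdet}. Put $\ell=\lfloor q^{1/100}\rfloor$. Call a wide facet \emph{concentrated} if $\alpha\ell>1$ and the eigenvalues of $U$ that exceed $\ell^{-3}$ sum to at least $m/4$. Call it \emph{diffuse} otherwise. We use two simple facts repeatedly. First, $\det(I+J\Theta J^T)\le\det(I+\Theta)$ when $\|J\|\le1$ and $\Theta\succeq0$. Second, the event $r^2\ge n/2$ has probability at least $1/2$ and is independent of $(F,\lambda)$.

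\subsection{Diffuse facets}

Here the matrix $\Theta_1$ suffices. Let $\mathcal T$ be the set of indices of the $\ell$ largest coordinates of $\lambda$. Let $\chi_{ij}$ be the indicator of the event that $i\in\mathcal T$, $j\ne i$ and $\lambda_i+\lambda_j-\lambda_*\ge1/n$.

\begin{lemma}\label{lem:chi}
For $i\ne j$ we have $\E\chi_{ij}\gtrsim(\log q)/n$.
\end{lemma}

\begin{proof}
By \eqref{eq:spacings} and \eqref{eq:dirichlet}, the variable $n(\lambda_{(a)}+\lambda_{(b)}-\lambda_{(1)})$ has mean at least $\log(n/(ab))-1$ and variance at most $\sum_ll^{-2}<2$. If $ab\le e^{-4}n$, it is at least $1$ with probability at least $1/2$, by Chebyshev's inequality. The number of such pairs with $a\le\ell$ and $b\ne a$ is at least $\sum_{a\le\ell}(e^{-4}n/a-2)\gtrsim n\log\ell$. Hence $\E\sum_{i,j}\chi_{ij}\gtrsim n\log q$, and the claim follows by symmetry.
\end{proof}

\begin{proposition}\label{prop:diffuse}
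If $F$ is diffuse, then $\E[\log\det(I+\Theta_1/4)\mid F]\gtrsim\delta_0$.
\end{proposition}

\begin{proof}
All expectations are conditional on $F$. Put $Z=\sum_{i,j}\chi_{ij}w_j(b_j-b_i)^{\otimes2}$. Since $g_{ij}\ge(\chi_{ij}+\chi_{ji})/(4n^2)$, we have $G\Theta_1G\succeq Z/8$ when $r^2\ge n/2$. As $\sqrt\alpha\,G$ is a contraction, it suffices to prove
\[ \E\log\det(I+\alpha Z/32)\,\gtrsim\,m\alpha\log q . \]

Suppose first that $\alpha\ell\le1$. Then $m=1$, because $m>1$ implies $\alpha\ge c_0e^{-4}$ and $q$ is large. Since $\sum_jw_jb_j=0$, the numbers $a_i=\sum_jw_j|b_j-b_i|^2$ are at least $\tr U=1/2$. Consider
\[ \zeta\,=\,\sum_{i,j}\chi_{ij}\,\frac{w_j|b_j-b_i|^2}{2a_i}. \]
Then $\zeta\le\tr Z$ and $\zeta\le\ell/2$, and $\E\zeta\gtrsim\log q$ by Lemma \ref{lem:chi}. We are done because $\log\det(I+\alpha Z/32)\ge\log(1+\alpha\zeta/32)\ge\alpha\zeta/64$.

Now suppose that $\alpha\ell>1$. Let $\Pi_0$ be the spectral projection of $U$ for the interval $[0,\ell^{-3}]$. Since $F$ is diffuse, $\sum_j|\Pi_0u_j|^2\ge m/4$. Let $\Pi$ project orthogonally onto the vectors in the range of $\Pi_0$ that are orthogonal to $b_i$ for all $i\in\mathcal T$. With $\chi_j=\sum_i\chi_{ij}\le\ell$, we have
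\[ \Pi Z\Pi\,=\,\sum_j\chi_j(\Pi u_j)^{\otimes2}\,\preceq\,\ell\,\Pi U\Pi\,\preceq\,I . \]
Hence $\log\det(I+\alpha Z/32)\ge\alpha\tr(\Pi Z\Pi)/64$. The projection $\Pi_0-\Pi$ has rank at most $\ell$, so
\[ \tr(\Pi Z\Pi)\,\ge\,\sum_j\chi_j|\Pi_0u_j|^2-\ell\tr\big((\Pi_0-\Pi)U\big)\,\ge\,\sum_j\chi_j|\Pi_0u_j|^2-\ell^{-1}. \]
By Lemma \ref{lem:chi}, the expectation of the right side is $\gtrsim m\log q$.
\end{proof}

\subsection{Concentrated facets}

On a concentrated facet many vertices point in few directions. We exploit this by varying all barycentric coordinates at once, instead of two at a time. The error terms are handled by Borell's lemma \cite[Chapter 2]{BGVV}: if $\eta$ is a seminorm of a log-concave random vector, then $\Prob(\eta>t\,\E\eta)\le Ce^{-ct}$ with absolute constants. In particular, the $L^p$ norms of $\eta$ are comparable for bounded $p\ge1$.

\begin{lemma}\label{lem:second}
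We have $\E\sum_j\lambda_j(rs_j)^2\lesssim n^2q^2$.
\end{lemma}

\begin{proof}
Let $y=Y/\|Y\|_Q$, and let $v$ be a vertex of $P$. If $z$ is uniform on $Q$, then $\langle v,z\rangle$ has mean zero and is at most $1$, so $\E|\langle v,z\rangle|\le2$. The point $z$ has the law of $y$ times an independent factor, which exceeds $1/2$ with probability at least $1/2$. Borell's lemma therefore gives $\Prob(|\langle v,y\rangle|>t)\le Ce^{-ct}$. Splitting at a large multiple of $k$, and summing the tails over all vertices of $P$, we get
\[ \E\sum_{j=1}^n\langle v_j,y\rangle^4\,\lesssim\,nk^4+Ne^{-k}\,\lesssim\,nk^4 . \]
Also $|\langle v,y\rangle|\le n$, since a centered body satisfies $-Q\subset nQ$. Thus $\E\sum_j(1-\langle v_j,y\rangle)^4\lesssim nq^4$. By H\"older's inequality, $\E\sum_j\lambda_j^2r^4\|Y\|_Q^4\lesssim n^3$. Now use $s_j=\|Y\|_Q(1-\langle v_j,y\rangle)$ and Cauchy--Schwarz.
\end{proof}

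\begin{proposition}\label{prop:conc}
Suppose that $\delta\le\delta_0$. There is a random positive semidefinite matrix $\Theta_2$ such that $\E\tr(A\Theta_2)\lesssim q^{-1/20}\delta_0$, and $\E[\log\det(I+\Theta_2/4)\mid F]\gtrsim\delta_0$ for every concentrated facet $F$.
\end{proposition}

\begin{proof}
We set $\Theta_2=0$ unless $F$ is concentrated, so we may assume $\alpha\ell>1$. On a concentrated facet, $U$ has at least $m'=\lceil m/4\rceil$ eigenvalues above $\ell^{-3}$. Hence there is an $m'\times n$ matrix $R$ with $RUR^T=I$ and $\|R\|\le\ell^{3/2}$. Put $\xi_j=\sqrt{w_j}\,Ru_j=w_jRb_j$ and $\bar\xi=\sum_j\lambda_j\xi_j$. By Lemma \ref{lem:weights} and \eqref{eq:dirichlet},
\begin{equation}\label{eq:xi}
\sum_j\xi_j=0,\qquad|\xi_j|\le\varepsilon:=\ell^{3/2}q^{-1/4},\qquad\E\big[\bar\xi^{\otimes2}\mid F\big]\preceq\frac1{n^2}\sum_j\xi_j^{\otimes2}\preceq\frac I{n^2}.
\end{equation}
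We define
\[ W\,=\,\sum_j\lambda_jv_j(\xi_j-\bar\xi)^T,\qquad\Theta_2\,=\,\ell^5r^2\,WW^T . \]

We first bound the trace. Fix $r$ and $F$. The function $\varphi(\lambda)=\psi(r\sum_j\lambda_jv_j)$ is convex on the hyperplane $\sum_j\lambda_j=1$. If $\Xi$ is a smooth vector field on this hyperplane that is tangent to all facets of the standard simplex, then integration over the simplex gives
\begin{equation}\label{eq:parts}
\int\langle\Xi,\nabla^2\varphi\,\Xi\rangle\,\le\,-\int\big\langle\nabla\varphi,\ ({\rm div}\,\Xi)\,\Xi+\nabla_\Xi\Xi\big\rangle .
\end{equation}
For smooth $\varphi$ this is an equality, by the divergence theorem for $\langle\Xi,\nabla\varphi\rangle\Xi$. The general case follows by mollification and Fatou's lemma.

For $1\le a\le m'$, take the field $\Xi^a$ with components $\Xi^a_j=\lambda_j(\xi_j-\bar\xi)_a$. Its divergence within the hyperplane is $\sum_j(\xi_j)_a-n\bar\xi_a=-n\bar\xi_a$. The $j$-th component of $\sum_a(({\rm div}\,\Xi^a)\Xi^a+\nabla_{\Xi^a}\Xi^a)$ is $\lambda_j\gamma_j$, where
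\[ \gamma_j\,=\,-n\langle\bar\xi,\xi_j-\bar\xi\rangle+|\xi_j-\bar\xi|^2-\sum_i\lambda_i|\xi_i-\bar\xi|^2 . \]
Put $\gamma_j=0$ on the other facets. Since $\sum_j\lambda_j\gamma_j=0$, we have $-\sum_j\lambda_j\gamma_j\langle v_j,Y\rangle=\sum_j\lambda_j\gamma_js_j$. The columns of $W$ are the vectors $\sum_j\Xi_j^av_j$. Summing \eqref{eq:parts} over $a$ and averaging over $r$ and $F$ yields
\[ \E\tr(A\Theta_2)\,\le\,\ell^5\,\E\sum_j\lambda_j\,rs_j\,(\gamma_j)_+ . \]
We have $(\gamma_j)_+\le n|\langle\bar\xi,\xi_j\rangle|+n|\bar\xi|^2+4\varepsilon^2$ and $m'/n\le2/q\le\varepsilon\le1$. By \eqref{eq:xi} and Borell's lemma, applied on each facet, the $L^{120}$ norm of $(\gamma_j)_+$ is $\lesssim\varepsilon$. By Cauchy--Schwarz, $\E\sum_j\lambda_j(\gamma_j)_+^{60}\lesssim\varepsilon^{60}$. H\"older's inequality, Proposition \ref{prop:transport} and Lemma \ref{lem:second} now give
\[ \E\tr(A\Theta_2)\,\lesssim\,\ell^5\varepsilon\Big(\E\sum_j\lambda_jrs_j\Big)^{\frac{58}{60}}\Big(\E\sum_j\lambda_j(rs_j)^2\Big)^{\frac1{60}}\,\lesssim\,\ell^5\varepsilon\,\delta_0\Big(\frac{nq}{\delta_0}\Big)^{\frac1{30}}. \]
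Since $\alpha\ell>1$, we have $\delta_0\ge n/q^2$. So the right side is at most $\ell^{13/2}q^{-1/4+1/10}\delta_0\le q^{-1/20}\delta_0$.

It remains to bound the determinant. All expectations are now conditional on a concentrated facet $F$. We may replace $v_j$ by $v_j-\bar v$ in the definition of $W$. This gives $\sqrt n\,RGW=T:=T_0-T_1$, where
\[ T_0\,=\,\sum_jn\lambda_j(Ru_j)^{\otimes2},\qquad T_1\,=\,n\Big(\sum_j\lambda_jRb_j\Big)\bar\xi^{\,T}. \]
Recall that $\sum_j(Ru_j)^{\otimes2}=I$. By \eqref{eq:dirichlet}, $\E\tr T_0=m'$ and $\E\tr T_0^2\le m'+\sum_j|Ru_j|^4\le2m'$. By the Paley--Zygmund inequality, a uniformly chosen eigenvalue of $T_0$ is at least $1/2$ with probability at least $1/8$. Next, $|\sum_j\lambda_jRb_j|^2\le\sum_j\lambda_j^2/w_j$. Lemma \ref{lem:weights} and \eqref{eq:xi} give $\E\|T_1\|\le2\sqrt{m'/n}\le1/64$. Thus $\|T_1\|\le1/4$ with probability at least $15/16$. By Weyl's inequality, a uniformly chosen singular value of $T$ is at least $1/4$ with probability at least $1/16$.

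The matrix $\sqrt\alpha\,\ell^{-3/2}RG$ is a contraction. When $r^2\ge n/2$, this and $\alpha\ell>1$ give $\det(I+\Theta_2/4)\ge\det(I+\ell\,TT^T/8)$. We conclude that
\[ \E\log\det(I+\Theta_2/4)\,\ge\,\frac{m'}{32}\log\Big(1+\frac\ell{128}\Big)\,\gtrsim\,m\log q\,\ge\,\delta_0.\qedhere \]
\end{proof}

\subsection{The main theorem}

We now drop the standing assumptions on $q$ and $\delta$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $n\ge2$ and $N\ge n+1$,
\[ c\,\Delta(n,N)\,\le\,\log\frac{\kappa_n^2}{M(n,N)}\,\le\,C\,\Delta(n,N),\qquad\Delta(n,N)=\frac{\log\big(1+\min\{n,\log(eN/n)\}\big)}{(eN/n)^{2/(n-1)}-1}. \]
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{prop:upper}. For the lower bound, first let $q\ge q_0$. By \eqref{eq:params}, we may assume that $\delta\le\delta_0\le n$. Apply Lemma \ref{lem:logdet} to $\Theta=\Theta_1+\Theta_2$. By Propositions \ref{prop:cells}, \ref{prop:wide}, \ref{prop:diffuse} and \ref{prop:conc},
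\[ c\,\delta_0\,\le\,\E\log\det(I+\Theta/4)\,\le\,2\delta+Cq^{-1/20}\delta_0 . \]
After enlarging $q_0$, this gives $\delta\gtrsim\delta_0\asymp\Delta(n,N)$.

Two cases remain. If $k<q_0\le n$, then $N\le N'=\lceil ne^{q_0}\rceil$. The case just proved gives $\delta(n,N)\ge\delta(n,N')\gtrsim n\gtrsim\Delta(n,N)$. If $n<q_0$, then $\Delta(n,N)\lesssim N^{-2/(n-1)}$. For each of these finitely many dimensions, the sequence $N^{2/(n-1)}\delta(n,N)$ is positive, and it has a positive lower limit by Theorem \ref{thm:fixed}. It is therefore bounded below.
\end{proof}

\section{Future directions}\label{sec:7}

We close with three questions. The first concerns constants, which we have not tried to optimize in Theorem \ref{thm:main}. Theorem \ref{thm:fixed} shows that $\delta(n,N)/\Delta(n,N)$ tends to $1$ when first $N$ and then $n$ tends to infinity. Does this hold whenever $n$ and $N/n$ both tend to infinity?

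Next, in dimension three our lower bound is asymptotically tight only if most facets are nearly equilateral and of nearly equal area. It would be interesting to make this quantitative, and to find the next term in \eqref{eq:three}. For $n\ge4$ we have not shown that $N^{2/(n-1)}\delta(n,N)$ converges.

Finally, the exact maximizers remain unknown in most cases. Natural candidates are the icosahedron of Example \ref{ex:intro} for $(n,N)=(3,12)$, and the cross-polytope for $N=2n$. Our estimates are not exact for these polytopes, so a proof would need a further idea.

\end{document}
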